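# A short proof of the Bertoin–Kortchemski scaling limit for Markov chains on the positive integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Kortchemski proved four limit theorems for Markov chains on the positive integers whose large jumps are rare. They cover the transient chain, the stopped recurrent chain, its absorption time, and the unstopped positive recurrent chain. We prove all four under the original hypotheses, using three short lemmas in discrete time. The main point is that one maximal inequality places the whole time-changed trajectory under a decaying exponential. The behaviour near absorption then follows by dominated convergence.

## 1. The theorem

Let $X_n$ be a Markov chain on $\{1,2,\dots\}$ with a fixed transition matrix, started from $n$. Let $(a_n)$ be positive and regularly varying with index $\gamma>0$, that is, $a_{\lfloor xn\rfloor}/a_n\to x^\gamma$ for all $x>0$. Write $\Pi_n^*$ for the law of $\ln(X_n(1)/n)$, and put $\nu_n=a_n\Pi_n^*$.

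Let $\xi$ be a Lévy process with exponent
$$
\Psi(z)=\tfrac12\sigma^2z^2+bz+\int\big(e^{zx}-1-zx\mathbf 1_{|x|\le1}\big)\,\Pi(dx),\qquad \Pi(\{-1,1\})=0 .
$$
Thus $\mathbb E e^{z\xi(t)}=e^{t\Psi(z)}$ for imaginary $z$, and for real $z$ with $\Psi(z)<\infty$. Put
$$
C(s)=\int_0^s e^{\gamma\xi(u)}du,\qquad I=C(\infty).
$$
The Lamperti transform [12] of $\xi$ is the process $Y$ given by $Y(C(s))=e^{\xi(s)}$ for $s\geq 0$, and $Y(t)=0$ for $t\ge I$.

The hypotheses are those of [3].

* **(A1)** $\int f\,d\nu_n\to\int f\,d\Pi$ for every continuous $f:[-\infty,\infty]\to\mathbb R$ that vanishes near $0$.
* **(A2)** $\int_{-1}^1x\,\nu_n(dx)\to b$ and $\int_{-1}^1x^2\,\nu_n(dx)\to\sigma^2+\int_{-1}^1x^2\,\Pi(dx)$.
* **(A3)** $\limsup_n\int_1^\infty e^{\beta_0x}\,\nu_n(dx)<\infty$ for some $\beta_0>0$.
* **(A4)** (A3) holds for some $\beta_0>\gamma$ with $\Psi(\beta_0)<0$.
* **(A5)** (A4) holds, and $\mathbb E[X_j(1)^{\beta_0}]<\infty$ for every $j\ge1$.

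Call an integer $K\ge1$ *accessible* if the chain hits $\{1,\dots,K\}$ with positive probability from every state. Define
$$
A_n=\inf\{k\ge0:X_n(k)\le K\},\qquad
Y_n(t)=\frac{X_n(\lfloor a_nt\rfloor)}n,\qquad
Y_n^\dagger(t)=\frac{X_n(\lfloor a_nt\rfloor\wedge A_n)}n .
$$
The symbol $\Rightarrow$ denotes convergence in law. Paths lie in $\mathbb D=\mathbb D(\mathbb R_+,\mathbb R)$, with Skorokhod's $J_1$ topology.

**Theorem** (Bertoin and Kortchemski [3]). *Assume (A1) and (A2).*

**(a)** *If $\xi$ does not drift to $-\infty$, then $Y_n\Rightarrow Y$.*

**(b)** *If $\xi$ drifts to $-\infty$, (A3) holds and $K$ is accessible, then $A_n<\infty$ a.s. and $(Y_n^\dagger,A_n/a_n)\Rightarrow(Y,I)$.*

**(c)** *In the setting of (b), suppose that (A4) holds and that $\mathbb E[X_j(1)^{\beta_0}]<\infty$ for all $j>K$. Then $\mathbb E[(A_n/a_n)^q]\to\mathbb E[I^q]<\infty$ for $0<q<\beta_0/\gamma$. In particular, $\mathbb E[A_n]/a_n\to1/|\Psi(\gamma)|$.*

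**(d)** *If (A5) holds, then $Y_n\Rightarrow Y$.*

This comprises Theorems 1–4 of [3] and the extension to higher moments noted there.

## 2. Previous work and what is new

Haas and Miermont [8] treated non-increasing chains, by tightness and a martingale problem. Bertoin and Kortchemski [3] removed the monotonicity assumption. Later work concerns non-increasing chains with several types [9] and branching systems [2, 6]. The simplest earlier proof of the full theorem that I know is the original one, in Sections 3 and 4 of [3], which goes through ten auxiliary results.

What is new here is the proof. It uses no result from these papers, and it replaces each technical part of [3] as follows.

| Step | In [3] | Here |
|---|---|---|
| Lévy limit | Poisson embedding, interpolated and truncated generators, convergence of Feller semigroups | Deterministic holding times and one characteristic function estimate |
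| Path near absorption | Separate hitting estimates for $\xi$ and for the chain | One pathwise envelope (Lemma 3) |
| Absorption time | A smooth version of $(a_n)$, a second Lyapunov function $a_n^\beta$, and the Aspandiiarov–Iasnogorodski theorem on passage times | The same envelope |
| Moments | Foster's theorem for a modified chain, and a continuous-time supermartingale | The same envelope |
| Unstopped chain | Excursions and asymptotics of mean hitting times | One maximal inequality |

Several ideas are borrowed. Applying a Lamperti time change to the chain comes from [8] and [3]. The discrete exponents $\Psi_n$ below appear in [8, 3, 6]. Lemma 2 uses the classical method of exponential martingales, as in [10, Chapter VIII].

The supermartingale in Lemma 3 is a discrete relative of one in [3, Section 4.2]. There it is used under (A4), to bound expectations at fixed times. The main observation here is that it is already available in the setting of (b), and that its *supremum* controls the path, the absorption time and the moments together.

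### Standard facts used

Besides elementary facts about martingales, Markov chains and weak convergence (including Skorokhod's representation theorem), we use the following.

**(F1) Regular variation** [5, Theorems 1.5.2, 1.5.6, 1.9.5]. We have $a_n\to\infty$, and $a_{j_n}/a_n\to x^\gamma$ whenever $j_n/n\to x\in(0,\infty)$. For $0<\varepsilon<\gamma$ there is a constant $B_\varepsilon$ such that
$$
a_j/a_n\le B_\varepsilon\max\{(j/n)^{\gamma-\varepsilon},(j/n)^{\gamma+\varepsilon}\}\qquad(j,n\ge1).
$$

**(F2) The $J_1$ topology** [7, Chapter 3, Section 5]. We have $f_n\to f$ in $\mathbb D$ if and only if, for every $r>0$,
$$
\inf_\mu\ \sup_{t\le r}\big(|\mu(t)-t|+|f_n(\mu(t))-f(t)|\big)\to0,
$$
where $\mu$ ranges over the increasing homeomorphisms of $\mathbb R_+$. In that case the $f_n$ are uniformly bounded on compact sets and converge to $f$ at its continuity points.

**(F3) Aldous's criterion** ([1]; see also [11, Theorems 16.10 and 16.11]). Suppose the finite-dimensional laws of càdlàg processes $L_n$ converge to those of $\xi$. Suppose also that $L_n(\rho_n+t_n)-L_n(\rho_n)\to0$ in probability, for all positive constants $t_n\to0$ and all uniformly bounded, finitely valued stopping times $\rho_n$ of $L_n$. Then $L_n\Rightarrow\xi$.

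**(F4) Lévy processes** [4, Theorem 1]. If $\xi$ drifts to $-\infty$, then $I<\infty$ a.s. Otherwise $I=\infty$ a.s. When $\mathbb E[\xi(1)^+]<\infty$, the process drifts to $-\infty$ if and only if $\mathbb E\xi(1)\in[-\infty,0)$.

From now on, (A1) and (A2) are in force.

## 3. One step of the chain

Put $\Psi_j(z)=\int(e^{zx}-1)\,\nu_j(dx)$, so that
$$
\mathbb E[X_j(1)^z]=j^z\big(1+\Psi_j(z)/a_j\big).\tag{1}
$$

**Lemma 1.** *For imaginary $z$, $\Psi_n(z)\to\Psi(z)$. Under (A3), also $\Psi_n(z)\to\Psi(z)<\infty$ for $0<z<\beta_0$.*

*Proof.* On the compact space $[-\infty,\infty]$, consider the finite measures
$$
m_n=(1\wedge x^2)\,\nu_n,\qquad m=\sigma^2\delta_0+(1\wedge x^2)\,\Pi .
$$
By (A1), (A2) and $\Pi(\{-1,1\})=0$, the total mass of $m_n$ tends to that of $m$. By (A1), every weak limit point of $(m_n)$ agrees with $m$ off $0$. Hence $m_n\to m$ weakly.

Let $g(x)=(e^{zx}-1-zx\mathbf 1_{|x|\le1})/(1\wedge x^2)$, with $g(0)=z^2/2$ and $g(\pm\infty)=0$. Then
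$$
\Psi_n(z)=z\int_{-1}^1x\,\nu_n(dx)+\int g\,dm_n,\qquad \Psi(z)=zb+\int g\,dm .
$$
The function $g$ is continuous off the $m$-null set $\{\pm1,\pm\infty\}$. For imaginary $z$ it is bounded, and the claim follows. For $0<z<\beta_0$, uniform integrability replaces boundedness: (A3) gives $\limsup_n\int|g|^{\beta_0/z}dm_n<\infty$, and $\beta_0/z>1$. ∎

## 4. The clock and the Lévy limit

Let the chain wait exactly $1/a_j$ at each visit to $j$. That is, with the dependence of $T_k$ on $n$ suppressed, set
$$
T_k=\sum_{i<k}\frac1{a_{X_n(i)}},\qquad Z_n(s)=X_n(k)\ \text{ for }T_k\le s<T_{k+1},\qquad C_n(s)=\int_0^s\frac{a_{Z_n(u)}}{a_n}\,du .
$$
The functions $Z_n$ and $C_n$ are defined for $s<T_\infty$. The function $C_n$ maps $[T_k,T_{k+1})$ linearly onto $[k/a_n,(k+1)/a_n)$. This gives the exact identities
$$
Y_n(C_n(s))=Z_n(s)/n,\qquad C_n(T_k)=k/a_n.\tag{2}
$$

**Lemma 2.** *There are càdlàg processes $L_n$, defined jointly with $X_n$, such that $L_n\Rightarrow\xi$ and, for every $s$,*
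$$
\text{if }\ \sup_{u\le s}|L_n(u)|\le\tfrac12\ln n,\ \text{ then }\ s<T_\infty\ \text{ and }\ Z_n=ne^{L_n}\text{ on }[0,s].\tag{3}
$$

*Proof.* Take independent variables $\eta_{j,k}$ ($j\ge1$, $k\ge0$), where $\eta_{j,k}$ has law $\Pi_j^*$. Let $\mathcal F_k=\sigma(\eta_{j,i}:j\ge1,\ i<k)$, and realize the chain by
$$X_n(k+1)=X_n(k)\exp(\eta_{X_n(k),k}).$$
Let $J_k=X_n(k)$ if $n^{1/2}\le X_n(k)\le n^{3/2}$, and $J_k=n$ otherwise. Define
$$
h_k=\frac1{a_{J_k}},\qquad U_k=\sum_{i<k}h_i,\qquad S_k=\sum_{i<k}\eta_{J_i,i},
$$
$$
N(s)=\min\{k:U_{k+1}>s\},\qquad L_n(s)=S_{N(s)} .
$$
The variable $U_{k+1}$ is $\mathcal F_k$-measurable, and for fixed $n$ the $J_k$ range over a finite set. So $N(s)$ is a bounded stopping time.

If $|S_i|\le\frac12\ln n$ for all $i\le k$, then by induction $J_i=X_n(i)=ne^{S_i}$ and $U_{i+1}=T_{i+1}$ for all $i\le k$. This proves (3).

Fix an imaginary $z$ and $t_0>0$. Below, $o(1)$ denotes a quantity bounded in modulus by a deterministic sequence that tends to $0$ as $n\to\infty$, uniformly in $k$, $s\ge0$ and $t\in[0,t_0]$.

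Since $J_k\ge n^{1/2}$, we have $h_k=o(1)$ and $U_{N(s)}=s+o(1)$. By Lemma 1, $\Psi_{J_k}(z)=\Psi(z)+o(1)$. By (1), the sequence $M_k=\exp(zS_k-\Psi(z)U_k)$ therefore satisfies
$$
\mathbb E[M_{k+1}\mid\mathcal F_k]=M_k\big(1+h_k\Psi_{J_k}(z)\big)e^{-h_k\Psi(z)}=M_k+M_kh_k\,o(1).
$$
Optional stopping gives
$$
\mathbb E\Big[\frac{M_{N(s+t)}}{M_{N(s)}}\,\Big|\,\mathcal F_{N(s)}\Big]-1
=\mathbb E\Big[\sum_{N(s)\le k<N(s+t)}\frac{M_k}{M_{N(s)}}\,h_k\,o(1)\,\Big|\,\mathcal F_{N(s)}\Big].
$$
In this sum the $h_k$ add up to $U_{N(s+t)}-U_{N(s)}=t+o(1)$, and $|M_k/M_{N(s)}|\le e^{|\Psi(z)|(t_0+1)}$ for large $n$. So the right side is $o(1)$, and hence
$$
\mathbb E\big[e^{z(L_n(s+t)-L_n(s))}\,\big|\,\mathcal F_{N(s)}\big]=e^{t\Psi(z)}+o(1).\tag{4}
$$

The process $L_n$ is adapted to $(\mathcal F_{N(s)})_{s\ge0}$. Applying (4) to successive increments shows that its finite-dimensional laws converge to those of $\xi$.

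Now take $\rho_n$ and $t_n$ as in (F3). Apply (4) on each event $\{\rho_n=s\}$ and sum over $s$. This gives $\mathbb E\,e^{z(L_n(\rho_n+t_n)-L_n(\rho_n))}\to1$ for every imaginary $z$, so the increment tends to $0$ in probability. By (F3), $L_n\Rightarrow\xi$. ∎

## 5. The envelope

Let $\zeta_n=T_{A_n}$ be the absorption time measured by the new clock.

**Lemma 3.** *Let $\beta>0$ satisfy $\limsup_j\Psi_j(\beta)<0$. Let $K$ be accessible, with $\Psi_j(\beta)<\infty$ for all $j>K$. Then there are constants $\delta,B>0$ with the following property. For every $n>K$, we have $A_n<\infty$ a.s., and there is a random variable $W_n\ge1$ such that*
$$
\frac{Z_n(s)}n\le W_ne^{-\delta s}\quad\text{for all }s<\zeta_n,\qquad\quad \mathbb P(W_n>x)\le Bx^{-\beta}\quad\text{for all }x>0.\tag{5}
$$

For such a $\beta$, *every sufficiently large $K$ satisfies the hypotheses*. Indeed, by (1), the chain can step down from any state $j$ with $\Psi_j(\beta)<0$.

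*Proof.* Choose $c_0>0$ and $K'\ge K$ with $\Psi_j(\beta)\le-c_0$ for $j>K'$. The function $j^\beta$ has negative drift above $K'$. We add a bounded correction to handle the states $K+1,\dots,K'$.

Let $G(j)$ be the expected number of times $k\in[0,A_j)$ at which $X_j(k)\le K'$. Since $K$ is accessible, the finitely many states $K+1,\dots,K'$ are transient for the stopped chain. So $G$ is bounded. By the Markov property, $\mathbb E\,G(X_j(1))=G(j)-\mathbf 1_{j\le K'}$ for $j>K$.

Put $V(j)=j^\beta+RG(j)$. If $R>0$ is large enough, then (1) gives, for all $j>K$,
$$
\mathbb E\,V(X_j(1))-V(j)=\frac{j^\beta\Psi_j(\beta)}{a_j}-R\,\mathbf 1_{j\le K'}\le-\frac{c_0\,j^\beta}{a_j}.
$$
Also $j^\beta\le V(j)\le B_0j^\beta$ for some constant $B_0$. With $c=c_0/B_0$, it follows that
$$
\mathbb E\,V(X_j(1))\le(1-c/a_j)V(j)\le e^{-c/a_j}V(j)\qquad(j>K).
$$
Thus $V(X_n(k\wedge A_n))\exp(cT_{k\wedge A_n})$ is a nonnegative supermartingale with initial value at most $B_0n^\beta$. By the maximal inequality,
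$$
H=\sup_{k<A_n}\,(X_n(k)/n)^\beta e^{cT_k}\qquad\text{satisfies}\qquad\mathbb P(H>y)\le B_0/y .
$$
Every holding time is at most $\bar h=\max_j1/a_j<\infty$. So (5) holds with $\delta=c/\beta$, $W_n=(e^{c\bar h}H)^{1/\beta}$ and $B=B_0e^{c\bar h}$.

Finally, $H<\infty$ and $X_n\ge1$ imply that both $X_n(k)$ and $T_k$ are bounded over $k<A_n$. The first bound keeps the increments of $T_k$ away from $0$. The second then forces $A_n<\infty$. ∎

## 6. Proof of the theorem

### Undoing the time change, and part (a)

By Lemma 2 and Skorokhod's representation theorem, we may assume that $L_n\to\xi$ a.s. We sample each $X_n$ from its conditional law given $L_n$, so that (3) remains true. The argument is now deterministic.

Fix $s>0$. The $L_n$ are uniformly bounded on $[0,s+1]$, so (3) gives $Z_n=ne^{L_n}$ there for large $n$. By (F1),
$$
a_{Z_n(u)}/a_n\to e^{\gamma\xi(u)}\quad\text{at every continuity point }u\le s+1\text{ of }\xi,\tag{6}
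$$
and the convergence is bounded. Hence $C_n\to C$ uniformly on $[0,s+1]$.

By (F2), choose increasing homeomorphisms $\lambda_n$ with $\lambda_n\to\mathrm{id}$ and $L_n\circ\lambda_n\to\xi$ uniformly on $[0,s]$. For large $n$, define
$$\mu_n=C_n\circ\lambda_n\circ C^{-1}\quad\text{on }[0,C(s)],$$
and extend $\mu_n$ to $\mathbb R_+$ with slope $1$. This is an increasing homeomorphism, and $\mu_n\to\mathrm{id}$ uniformly on $\mathbb R_+$. By (2),
$$
Y_n\circ\mu_n=\exp\big(L_n\circ\lambda_n\circ C^{-1}\big)\longrightarrow Y\quad\text{uniformly on }[0,C(s)].\tag{7}
$$
So far only (A1) and (A2) have been used.

If $\xi$ does not drift to $-\infty$, then $C(s)\to\infty$ as $s\to\infty$, by (F4). So (7) and (F2) give $Y_n\to Y$ in $\mathbb D$. This proves (a).

### Part (b)

By Lemma 1, $\Psi$ is finite on $(0,\beta_0)$. By monotone convergence and (F4), as $\beta\downarrow0$,
$$
\frac{e^{\Psi(\beta)}-1}\beta=\mathbb E\,\frac{e^{\beta\xi(1)}-1}\beta\ \longrightarrow\ \mathbb E\xi(1)\in[-\infty,0).
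$$
So we can fix $\beta\in(0,\beta_0)$ with $\lim_j\Psi_j(\beta)=\Psi(\beta)<0$.

*First suppose that $K$ satisfies the hypotheses of Lemma 3.* The pairs $(L_n,W_n)$ are then tight. It suffices to show that every subsequence has a further subsequence along which (b) holds. By Skorokhod's theorem we may therefore assume that $(L_n,W_n)$ converges a.s., with $X_n$ sampled conditionally on this pair. In particular,
$$L_n\to\xi\qquad\text{and}\qquad w=\sup_nW_n<\infty .$$
Then (6) and (7) hold for every $s$. Also $\zeta_n\to\infty$, because on any fixed bounded interval $Z_n\ge n^{1/2}>K$ for large $n$.

*The absorption time.* Fix $\varepsilon\in(0,\gamma)$. By (F1), (5) and $W_n\ge1$,
$$
a_{Z_n(u)}/a_n\le B_\varepsilon\,W_n^{\gamma+\varepsilon}\,e^{-\delta(\gamma-\varepsilon)u}\qquad(u<\zeta_n).\tag{8}
$$
Since $W_n\le w$, (2), (6) and dominated convergence give
$$
\frac{A_n}{a_n}=\int_0^{\zeta_n}\frac{a_{Z_n(u)}}{a_n}\,du\ \longrightarrow\ \int_0^\infty e^{\gamma\xi(u)}du=I .
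$$

*The path.* Fix $s$. Since $\zeta_n\to\infty$, (7) also holds with $Y_n^\dagger$ in place of $Y_n$. For $t\ge C(s)$, either $\mu_n(t)=C_n(u)$ with $\lambda_n(s)\le u<\zeta_n$, or $\mu_n(t)\ge A_n/a_n$. In the first case (5) gives $Y_n^\dagger(\mu_n(t))\le we^{-\delta\lambda_n(s)}$. In the second case $Y_n^\dagger(\mu_n(t))\le K/n$. Therefore
$$
\limsup_n\ \sup_{t\ge0}\big|Y_n^\dagger(\mu_n(t))-Y(t)\big|\le we^{-\delta s}+\sup_{u\ge s}e^{\xi(u)} .
$$
The right side tends to $0$ as $s\to\infty$, so $Y_n^\dagger\to Y$ by (F2). Both limits hold almost surely on the same space, so the convergence is joint.

*Now let $K$ be any accessible integer.* Choose $K'\ge K$ large enough for the case just proved to apply. From every state the chain hits $\{1,\dots,K'\}$ a.s., so it visits this finite set infinitely often. By accessibility it also hits $\{1,\dots,K\}$ a.s.

By the strong Markov property, the stretch between these two hitting times is a finite path whose law is a mixture of $K'$ laws that do not depend on $n$. Its duration and its maximum are therefore tight. So stopping at $K$ instead of $K'$ changes $A_n/a_n$, and changes $Y_n^\dagger$ in supremum norm, by amounts that tend to $0$ in probability. This proves (b).

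### Part (c)

Given $0<q<\beta_0/\gamma$, choose $\varepsilon\in(0,\gamma)$ and $\beta$ with $q(\gamma+\varepsilon)<\beta<\beta_0$. By convexity, $\Psi<0$ on $(0,\beta_0]$. So, by Lemma 1 and the moment assumption, Lemma 3 applies to this $\beta$ and the given $K$. Integrating (8) gives
$$
\frac{A_n}{a_n}\le\frac{B_\varepsilon}{\delta(\gamma-\varepsilon)}\,W_n^{\gamma+\varepsilon}.
$$
By the tail bound in (5), the variables $(A_n/a_n)^q$, $n>K$, are uniformly integrable. By (b), their means converge to $\mathbb E[I^q]<\infty$. For $q=1$ the limit is $\int_0^\infty e^{s\Psi(\gamma)}ds=1/|\Psi(\gamma)|$. This proves (c).

### Part (d)

Since $\Psi(\beta_0)<0$, Jensen's inequality and (F4) show that $\xi$ drifts to $-\infty$. Fix $\beta\in(\gamma,\beta_0)$. By convexity and Lemma 1, there is $K$ with $\Psi_j(\beta)<0$ for all $j>K$. This $K$ is accessible, so $Y_n^\dagger\Rightarrow Y$ by (b).

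By (A5), $D=\max_{j\le K}\mathbb E[X_j(1)^\beta]$ is finite. By (1),
$$\mathbb E[X_j(1)^\beta]\le j^\beta+D\qquad\text{for every }j\ge1.$$
Fix $r>0$ and put $\ell=\lfloor ra_n\rfloor$. By the strong Markov property,
$$
X_n(A_n+k)^\beta+D(\ell-k),\qquad0\le k\le\ell,
$$
is a nonnegative supermartingale. For $\varepsilon>0$, the maximal inequality gives
$$
\mathbb P\Big(\sup_{t\le r}|Y_n(t)-Y_n^\dagger(t)|>\varepsilon\Big)
\le\mathbb P\Big(\max_{0\le k\le\ell}X_n(A_n+k)>\varepsilon n\Big)
\le\frac{K^\beta+Dra_n}{(\varepsilon n)^\beta}.
$$
This tends to $0$, because $\beta>\gamma$ implies $a_n=o(n^\beta)$ by (F1). Hence $Y_n\Rightarrow Y$, which proves (d). ∎
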